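\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of Shkredov's theorem on the higher energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Shkredov proved that every dense subset of $\F_p^n$ is $\eps$--uniform with respect to the higher energy $\En^k_l$ on some large affine subspace. We give a short self--contained proof, which uses no tools beyond the H\"older and Markov inequalities and the Parseval identity. It lowers the exponent of $1/\eps$ in the codimension from $28l^l$ to $16l$. An example shows that this exponent has to grow linearly in $l$.
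}

\section{Introduction}

A problem going back to Erd\H{o}s and Tur\'an \cite{ET} is to determine how dense a set of integers can be if it contains no arithmetic progression of a given length. For length three the first bound was given by Roth \cite{Roth}. Kelley and Meka \cite{KM} showed that a progression--free subset of $\{1,\dots,N\}$ has density $O(\exp(-(\log N)^c))$ for an absolute constant $c>0$; see \cite{BS} for an exposition and \cite{Raghavan} for a later improvement.

In the model group $\F_p^n$, the heart of the Kelley--Meka argument is that a dense set is uniform with respect to the energy $\En^k_2$ on a large affine subspace. Shkredov \cite[Theorem 2]{Sh} extended this to all the energies $\En^k_l$. The definitions are given in Sections \ref{sec:def} and \ref{sec:norms}, and $\Lg(\delta)=\log(2/\delta)$.

\begin{theorem}[Shkredov]\label{t:Sh}
Let $k,l\ge 2$ be integers, $\eps\in(0,1]$, and let $A\subseteq\F_p^n$ have density $\delta>0$. There is an affine subspace $W$ on which $A$ has density at least $\delta$ and is $\eps$--uniform with respect to $\En^k_l$, and such that
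\[
 \codim W\ll \eps^{-28l^l}(8l)^{28l^l}\,k^4\,\Lg^{4l}(\eps)\,\Lg^{5l}(\delta)\,.
\]
\end{theorem}

The purpose of this note is to give a simple proof of Theorem \ref{t:Sh}. The argument also gives a better bound.

\begin{theorem}\label{t:main}
Theorem \ref{t:Sh} holds with
\begin{equation}\label{f:main}
 \codim W\ll l\,(2/\eps)^{16l}\,k^3\,\Lg^4(\delta)\,,
\end{equation}
where the implied constant is absolute.
\end{theorem}

This contains Theorem \ref{t:Sh}, because $l(2/\eps)^{16l}\le(8l/\eps)^{28l^l}$ and $\Lg\ge1$.

The proof in \cite{Sh} is an induction on $l$ which starts from the Kelley--Meka theorem. It needs uniformity at level $l-1$ twice: to pass from the energy of the balanced function to the energy of the set, and to deduce a density increment from the latter. So every increment at level $l$ is preceded by a whole iteration at level $l-1$, and this nesting is the source of the exponent $l^l$.

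We remove both uses. The first disappears because, by the Cauchy--Schwarz inequality, cancellation is needed only for $l=2$, and crude upper bounds suffice for the higher energies (Lemma \ref{l:criterion}). The second disappears when almost periodicity is applied to the \emph{ratio} of two consecutive higher convolutions, in place of a level set of one of them (Proposition \ref{p:ratio}). The lower convolution then cancels, and nothing has to be known about it. As a result, it is enough to pass once to a subspace on which $A$ has no density increment. The case $l=2$ is proved along with the others.

The general scheme, made up of spreadness, positivity, sifting and almost periodicity, is due to Kelley and Meka \cite{KM}. From \cite{Sh} we take the ideas of sifting by means of the duality $\En^k_l=\En^l_k$ and of moving only one variable of a higher convolution. The sampling argument in Lemma \ref{l:AP} is that of Croot and Sisask \cite{CS}, whose almost periods were first turned into subspaces with polylogarithmic bounds by Sanders \cite{Sanders}. The device of exponentiating a convolution, so that a second moment estimate suffices, is in the work of Hosseini, Kelley and Lovett \cite[Lemma 9]{HKL}, which builds on Lee \cite{Lee}. Our Lemma \ref{l:AP} is a variant of their argument which does without the lemmas of Hoeffding and Chang. Cubic bounds in almost periodicity were also obtained, by a different method, by Fei \cite{Fei}.

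The other route we know to upper bounds for the higher energies goes through graphs. The energies are powers of the grid norms of Kelley, Lovett and Meka \cite{KLM}, who showed that a large grid norm yields a dense rectangle. Filmus, Hatami, Hosseini and Kelman \cite{FHHK}, building on \cite[Theorem 4.10]{KM}, turn such a rectangle into a density increment by a second sifting followed by almost periodicity. Proposition \ref{p:ratio} sifts once and needs no rectangles. The Cauchy--Schwarz step in Lemma \ref{l:criterion} is of the same kind as the decoupling used in \cite{KLM,FHHK}.

No result from these papers is assumed below.

\section{Definitions and preliminaries}\label{sec:def}

Throughout, $\Gr=\F_p^n$ and $N=|\Gr|$. Logarithms are to base $2$. We write $\Av_S f$ for the average of $f$ over a nonempty set $S$, and $\Av f$ for its average over the whole domain. Norms are normalized accordingly, so $\|f\|_q=(\Av|f|^q)^{1/q}$ is nondecreasing in $q$. If $A\subseteq\Gr$ has density $\delta$, then its \emph{balanced function} is $f_A=1_A-\delta$.

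For a probability measure $\mu$ on $\Gr$ we write $\Av_\mu$ for the expectation with respect to $\mu$, and $\mu^s$ for the product measure on $\Gr^s$. We call $\mu$ \emph{$r$--dense} if $\mu(\{z\})\le 2^r/N$ for all $z$. For $x\in\Gr^s$ and $t\in\Gr$ we put $x+t=(x_1+t,\dots,x_s+t)$.

The \emph{higher convolutions} of $f:\Gr\to\R$ are
\[
 \Cf_l(f)(x)=\Av_{t\in\Gr}\,f(t+x_1)\cdots f(t+x_l)\,,\qquad x\in\Gr^l\,.
\]
They do not change when $x$ is replaced by $x+t$. The \emph{higher energies} are their moments, $\En^k_l(f)=\Av\,\Cf_l(f)^k$. Expanding the power gives
\begin{equation}\label{f:expand}
 \Cf_l(f)(x)^k=\Av_{y\in\Gr^k}\prod_{i=1}^l f_y(x_i)\,,\qquad\text{where}\quad f_y(z)=\prod_{j=1}^k f(z+y_j)\,.
\end{equation}
Averaging over $x$, we get the duality
\begin{equation}\label{f:duality}
 \En^k_l(f)=\Av_{x\in\Gr^l,\,y\in\Gr^k}\prod_{i,j}f(x_i+y_j)=\En^l_k(f)\,.
\end{equation}

The following notion and lemma are standard, see \cite{KM}.

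\begin{definition}
A nonnegative function $h$ is \emph{$(d,\eta)$--spread} in an affine subspace $W$ if $\Av_U h\le(1+\eta)\Av_W h$ for every affine subspace $U\subseteq W$ of codimension at most $d$ in $W$. A set is spread if its indicator function is.
\end{definition}

\begin{lemma}\label{l:spread}
Let $A\subseteq\Gr$ have density $\delta>0$, and let $d\ge1$ and $\eta\in(0,1]$. There is an affine subspace $W$ with $\codim W\le d\eta^{-1}\log(1/\delta)$ in which $A$ has density at least $\delta$ and is $(d,\eta)$--spread.
\end{lemma}

\begin{proof}
Start with $W=\Gr$. As long as $A$ is not spread in $W$, replace $W$ by a subspace $U$ which shows this. Each step adds at most $d$ to the codimension and multiplies the density by at least $1+\eta\ge2^\eta$. Hence there are at most $\eta^{-1}\log(1/\delta)$ steps.
\end{proof}

\section{Two results on higher convolutions}\label{sec:norms}

\subsection{A criterion for uniformity}

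\begin{definition}
A set $A\subseteq\Gr$ of density $\delta$ is \emph{$\eps$--uniform with respect to $\En^k_l$} if
\[
 |\En^k_l(f_A)|\le(\eps\delta)^{kl}\,.
\]
We say that $A$ is uniform on an affine subspace $W=V+x$ if $(A-x)\cap V$ is uniform as a subset of the group $V$, with $\delta$ replaced by its density in $V$.
\end{definition}

In \cite{Sh} the energies are defined by sums, so both sides of this inequality carry an extra factor $N^{k+l}$ there. The absolute value matters only when $k$ and $l$ are both odd, and then it makes the condition stronger.

The next lemma reduces uniformity to upper bounds for the convolutions of a positive function.

\begin{lemma}\label{l:criterion}
Let $l\ge2$ and $K\ge k\ge1$ be integers, and let $h:\Gr\to[1/2,\infty)$ have mean $1$. Then
\[
 \En^k_l(h-1)^2\le (k/K)^k\,\|\Cf_2(h)\|_K^K\,\|\Cf_{2l-2}(h)\|_K^k\,.
\]
\end{lemma}

\begin{proof}
Put $g=h-1$. By \eqref{f:duality} and the Cauchy--Schwarz inequality,
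\[
 \En^k_l(g)^2=\big(\Av\,\Cf_k(g)\,\Cf_k(g)^{l-1}\big)^2\le \En^k_2(g)\,\En^k_{2l-2}(g)\,.
\]
Since $h\ge1/2$, we have $|g|\le h$. Hence the last factor is at most $\En^k_{2l-2}(h)\le\|\Cf_{2l-2}(h)\|_K^k$.

Since $g$ has mean zero, $\Cf_2(h)=1+\Cf_2(g)$. Every moment of $\Cf_2(g)$ is nonnegative, because $\En^i_2(g)=\Av\,\Cf_i(g)^2$ by \eqref{f:duality}. Keeping one term of the binomial expansion, we obtain
\[
 \|\Cf_2(h)\|_K^K=\Av\,(1+\Cf_2(g))^K\ge\binom Kk\En^k_2(g)\ge (K/k)^k\,\En^k_2(g)\,. \qedhere
\]
\end{proof}

\subsection{Almost periodicity}

We now show that if a function of a certain form has a large average with respect to a dense measure, then it has a large average on a subspace.

\begin{lemma}\label{l:AP}
Let $s\ge1$ be an integer, $r\ge1$, $\eta\in(0,1]$, and let $\mu$ be an $r$--dense probability measure on $\Gr$. Suppose that $\varphi:\Gr\times\Gr^s\to[0,1]$ satisfies $\varphi(z+t,x+t)=\varphi(z,x)$ for all $z,x,t$, and put
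\[
 \psi(z)=\Av_{x\sim\mu^s}\,\varphi(z,x)\,.
\]
Then there is an affine subspace $W$ with $\codim W\le 8sr^3\eta^{-4}$ and $\Av_W\psi\ge\Av_\mu\psi-9\eta$.
\end{lemma}

\begin{proof}
Put
\[
 m=\lceil r^2\eta^{-4}\rceil\,,\qquad\theta=\eta/\sqrt m\,,\qquad u=1+\theta\psi\,,\qquad w=u^m\,.
\]
We show that $w$ is nearly constant on the cosets of a large subspace, and then average $\psi$ with the weight $w^2$.

\medskip
\emph{Step 1: $w$ has many almost periods.}
For $b=(b_1,\dots,b_m)\in(\Gr^s)^m$ let
\[
 w_b(z)=\prod_{i=1}^m\big(1+\theta\varphi(z,b_i)\big)\,.
\]
Choose the $b_i$ independently according to $\mu^s$. For fixed $z$ the factors are independent, with mean $u(z)\ge1$ and variance at most $\theta^2/4$. Thus $w_b(z)$ has mean $w(z)$ and variance at most
\[
 \big((1+\theta^2/4)^m-1\big)w(z)^2\le\big(e^{\eta^2/4}-1\big)w(z)^2\le\tfrac12\eta^2w(z)^2\,.
\]
Call $b$ \emph{good} if $\|w_b-w\|_2\le\eta\|w\|_2$. By Markov's inequality $b$ is good with probability at least $1/2$. As $\mu$ is $r$--dense, the good tuples have density at least $2^{-rsm-1}\ge2^{-2rsm}$ in $\Gr^{sm}$.

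By averaging, there is a tuple $b$ for which $T=\{t\in\Gr: b+t\text{ is good}\}$ has density at least $2^{-2rsm}$. The invariance of $\varphi$ gives $w_{b+t}(z)=w_b(z-t)$. Hence $\|w_b-w(\cdot+t)\|_2\le\eta\|w\|_2$ for all $t\in T$, and so
\begin{equation}\label{f:periods}
 \|w-w(\cdot+t)\|_2\le2\eta\|w\|_2\qquad\text{for all }t\in T-T\,.
\end{equation}

\emph{Step 2: passing to a subspace.}
Apply Lemma \ref{l:spread} to $T$ with the parameters $(1,1/2)$. We obtain a linear subspace $V$ with $\codim V\le4rsm\le8sr^3\eta^{-4}$ and a point $t_0\in T$ such that $S=(T-t_0)\cap V$ is $(1,1/2)$--spread in $V$.

Let $\chi$ be a character of $\Gr$ which is nontrivial on $V$. For each $p$th root of unity $\zeta$, the equation $\chi=\zeta$ defines an affine hyperplane of $V$, which contains a proportion $q_\zeta\le 3/(2p)$ of $S$. The roots of unity sum to zero, so
\[
 |\Av_S\chi|=\Big|\sum_\zeta\Big(\frac3{2p}-q_\zeta\Big)\zeta\Big|\le\sum_\zeta\Big(\frac3{2p}-q_\zeta\Big)=\frac12\,.
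\]
Put $\bar w(z)=\Av_{z+V}w$ and $\tilde w(z)=\Av_{z+S}w$. The Fourier coefficient of $w-\bar w$ at $\chi$ is $\widehat w(\chi)$ if $\chi$ is nontrivial on $V$, and is zero otherwise. That of $w-\tilde w$ is $(1-\Av_S\chi)\widehat w(\chi)$. By the Parseval identity and \eqref{f:periods},
\[
 \|w-\bar w\|_2\le2\|w-\tilde w\|_2\le4\eta\|w\|_2\,.
\]

\emph{Step 3: averaging $\psi$.}
Since $\|\bar w\|_2\le\|w\|_2$, the Cauchy--Schwarz inequality gives $\|w^2-\bar w^2\|_1\le8\eta\|w\|_2^2$. Let $W$ be a coset of $V$ on which the average of $\psi$ is largest. As $\bar w^2$ is constant on the cosets of $V$ and $0\le\psi\le1$, we get
\begin{equation}\label{f:upper}
 \frac{\Av\, w^2\psi}{\Av\, w^2}\le\Av_W\psi+8\eta\,.
\end{equation}
On the other hand, we use in turn the monotonicity of norms, the fact that $\mu$ is $r$--dense, and the bound $u\le2$, to obtain
\[
 1+\theta\,\frac{\Av\, w^2\psi}{\Av\, w^2}=\frac{\Av\, u^{2m+1}}{\Av\, u^{2m}}\ge\|u\|_{2m}\ge2^{-r/(2m)}\,\Av_\mu u\ge1+\theta\,\Av_\mu\psi-\frac rm\,.
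\]
Since $r/(m\theta)\le\eta$, the left--hand side of \eqref{f:upper} is at least $\Av_\mu\psi-\eta$, and the lemma follows.
\end{proof}

\section{Uniformity on a subspace}

Our main proposition says that, for a spread function, adding a variable to a higher convolution hardly increases its norm.

\begin{proposition}\label{p:ratio}
Let $\eta\in(0,1/100]$ and $L\ge1$, and let $s\ge1$ and $K\ge1/\eta$ be integers. Suppose that $h:\Gr\to(0,\infty)$ has mean $1$, satisfies $\max h\le2^L\min h$, and is $(d,\eta)$--spread in $\Gr$ with $d\ge8s(KL)^3\eta^{-4}$. Then
\[
 \|\Cf_{s+1}(h)\|_K\le e^{13\eta}\,\|\Cf_s(h)\|_K\,.
\]
\end{proposition}

\begin{proof}
For $z\in\Gr$ and $x\in\Gr^s$ write $P(z,x)=\Cf_{s+1}(h)(z,x)$ and $Q(x)=\Cf_s(h)(x)$. Put
\[
 M=\frac{\|P\|_K}{\|Q\|_K}\,,\qquad \rho(z,x)=\frac{P(z,x)}{M\,Q(x)}\,,\qquad\varphi=\min\{1,\rho\}\,.
\]
We have $\rho^K(1-\varphi)\le1/K\le\eta$, because $K\rho^K(1-\rho)\le1-\rho^K$ for $0\le\rho\le1$. Therefore
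\[
 \Av\,P^K(1-\varphi)\le\eta M^K\,\Av\,Q^K=\eta\,\Av\,P^K\,.
\]
In other words, $\varphi$ has mean at least $1-\eta$ with respect to the probability measure on $\Gr^{s+1}$ proportional to $P^K$. By \eqref{f:expand}, this measure is a convex combination of the measures $\mu_y^{s+1}$, $y\in\Gr^K$, where $\mu_y$ is proportional to $h_y$. Each $\mu_y$ is $KL$--dense, since $\max h_y\le2^{KL}\min h_y$. So there is a $KL$--dense measure $\mu$ for which $\psi(z)=\Av_{x\sim\mu^s}\varphi(z,x)$ satisfies $\Av_\mu\psi\ge1-\eta$.

The function $\varphi$ inherits from $P$ and $Q$ the invariance required in Lemma \ref{l:AP}. That lemma gives an affine subspace $W$ of codimension at most $d$ with
\[
 \Av_W\psi\ge1-10\eta\,.
\]
But $h$ is spread, so for every $x\in\Gr^s$
\[
 \Av_{z\in W}P(z,x)=\Av_{t\in\Gr}\,(\Av_{W+t}h)\,h(t+x_1)\cdots h(t+x_s)\le(1+\eta)\,Q(x)\,.
\]
Since $\varphi\le\rho$, it follows that $\Av_W\psi\le(1+\eta)/M$. Thus $M\le(1+\eta)/(1-10\eta)\le e^{13\eta}$.
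\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put
\[
 \eta=1/\lceil e^{14}(2/\eps)^{2l}\rceil\,,\qquad K=k/\eta\,,\qquad L=\Lg(\delta)\,,\qquad d=16\,l\,(KL)^3\eta^{-4}\,.
\]
Lemma \ref{l:spread} gives an affine subspace $W=V+x$ in which $A$ has density $\alpha\ge\delta$ and is $(d,\eta)$--spread. Its codimension is at most $dL/\eta=16\,l\,k^3L^4\eta^{-8}$, which agrees with \eqref{f:main}.

From now on we work in the group $V$, with the set $B=(A-x)\cap V$ and the function
\[
 h=\frac12+\frac{1_B}{2\alpha}=1+\frac{f_B}{2\alpha}\,.
\]
This function has mean $1$, takes values in $[1/2,1/\delta]$, and is $(d,\eta)$--spread. So Proposition \ref{p:ratio} applies for all $s\le2l$. Since $\Cf_1(h)=1$, it gives $\|\Cf_j(h)\|_K\le e^{13\eta(j-1)}$ for $j\le2l$. In particular
\[
 \|\Cf_2(h)\|_K^K\le e^{13k}\qquad\text{and}\qquad\|\Cf_{2l-2}(h)\|_K\le e^{26\eta l}\le e\,.
\]
By Lemma \ref{l:criterion},
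\[
 \En^k_l(h-1)^2\le(e^{14}\eta)^k\le(\eps/2)^{2kl}\,.
\]
As $f_B=2\alpha(h-1)$, this says that $|\En^k_l(f_B)|\le(\eps\alpha)^{kl}$.
\end{proof}

Finally, we check that the exponent of $1/\eps$ in \eqref{f:main} has the right order in $l$.

\begin{example}
Let $k\ge l$ be even and $\eps^{-l/2}>2$. Let $m=2^s$ be the largest power of two less than $\eps^{-l/2}$. Take $\Gr=(\F_2^s)^m$, and let $A$ consist of the vectors all of whose $m$ blocks are nonzero. Its density is $(1-1/m)^m\ge1/4$.

Suppose that $W=V+x$ meets $A$ and has codimension less than $m$. Some block supports no nonzero vector of $V^\perp$, so $V$ projects onto that block. Hence $B=(A-x)\cap V$ misses a coset $H$ of a subspace of index $m$ in $V$. If $\alpha$ is the density of $B$ in $V$, then $f=f_B/\alpha$ equals $-1$ on $H$. Since $k$ and $l$ are even,
\[
 \En^k_l(f)\ge m^{-l}\big(\Av_{H^l}\,\Cf_l(f)\big)^k=m^{-l}\big(\Av_{t\in V}(\Av_{H+t}f)^l\big)^k\ge m^{-l-k}\ge m^{-2k}>\eps^{kl}\,.
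\]
So any affine subspace satisfying the conclusion of Theorem \ref{t:Sh} for this set has codimension at least $m\ge\eps^{-l/2}/2$.
\end{example}

\end{document}
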